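\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\title{Large eigenvalues of the Laplacian in a K\"ahler class: comparison with projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The K\"ahler spectrum of a K\"ahler class $\Omega$ on a closed $n$-dimensional complex manifold is the sequence of the suprema $\lambda_k^K(\Omega)$ of the Laplace eigenvalues over the K\"ahler metrics in $\Omega$.

First, we prove that when $\Omega$ has a maximal Seshadri constant, its volume-normalized K\"ahler spectrum is bounded below by that of $\PP^n$. This sharp comparison applies to every class on a very general torus or K3 surface. Then we bound $\lambda_1^K(\Omega)$ from below, for an arbitrary class, in terms of its Seshadri constant and its volume alone.

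Finally, we determine when Medvedev's K\"ahler Friedlander--Nadirashvili invariants vanish, for all K\"ahler surfaces and all complex tori. They vanish if the manifold is fibred, and exceed a dimensional constant otherwise. In particular, Medvedev's cohomological vanishing criterion for Fano manifolds fails for projective manifolds in every dimension $n\ge2$.
\end{abstract}

\noindent{\bf Mathematics Subject Classification}: 58J50, 32Q15, 32W20, 14C20.

\noindent{\bf Keywords}: Laplacian, eigenvalue, K\"ahler class, Seshadri constant, Monge--Amp\`ere equation.

\section{Introduction and statement of results}

Throughout, $M$ is a closed connected K\"ahler manifold of complex dimension $n\ge 2$. A K\"ahler form $\omega$ on $M$ has Laplace eigenvalues
$$0=\lambda_0(\omega)<\lambda_1(\omega)\le\lambda_2(\omega)\le\cdots .$$
All the metrics in a K\"ahler class $\Omega$ have volume $\Omega^n/n!$. Following Medvedev [M], we set
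$$\lambda_k^K(M,\Omega)=\sup_{\omega\in\Omega}\lambda_k(\omega),\qquad
\bar\lambda_k^K(M,\Omega)=\Big(\frac{\Omega^n}{n!}\Big)^{1/n}\lambda_k^K(M,\Omega).$$
The first sequence is the {\it K\"ahler spectrum} of $\Omega$. The {\it K\"ahler Friedlander--Nadirashvili invariants} of $M$ are
$$I_k^K(M)=\inf_\Omega\bar\lambda_k^K(M,\Omega),\qquad k\ge1,$$
where $\Omega$ ranges over all K\"ahler classes. On $\PP^n$ we use the hyperplane class $H$ and omit it from the notation.

Most of what is known about these numbers concerns upper bounds. Bourguignon, Li and Yau [BLY] showed that the Fubini--Study metric maximizes $\lambda_1$ in its class, so that
$$\lambda_1^K(\PP^n)=4\pi(n+1).$$
Kokarev [K] proved that $\lambda_k^K$ is finite on projective manifolds, and Yuan [Yu] proved it in general.

For conformal classes there are also universal lower bounds. Friedlander and Nadirashvili [FN] for $k=1$, and Colbois and El Soufi [CE] for all $k$, showed that the supremum of the normalized $k$-th eigenvalue in a conformal class is at least its value for the round sphere. Their proofs inflate a small ball into a sphere. As Medvedev observes [M, Lemma 4.1], this cannot be done in K\"ahler geometry, because a K\"ahler deformation supported in a ball preserves the volume of that ball. In fact $I_k^K(M)$ may vanish. He proves the following [M, Theorems 1.8, 1.10 and 1.11].
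\begin{itemize}
\item If $M$ maps holomorphically onto a projective variety of dimension strictly between $0$ and $n$, then $I_k^K(M)=0$ for all $k$.
\item If $I_k^K(M)=0$ for some $k$, then $M$ carries a nonzero nef class $\alpha$ with $\alpha^n=0$.
\item On Fano manifolds, all these conditions are equivalent.
\end{itemize}
These results leave open whether a nef class of volume zero forces vanishing in general. For instance, they do not decide the question for a very general torus or K3 surface. We answer it by constructing K\"ahler metrics with bubbles, in which $\PP^n$ plays the role of the sphere.

Let $\sigma:\tilde M\to M$ be the blow-up of distinct points $p_1,\dots,p_m$, with exceptional divisors $E_i$. We call positive numbers $(t_1,\dots,t_m)$ {\it admissible} if $\sigma^*\Omega-\sum t_iE_i$ is nef. This implies $\sum t_i^n\le\Omega^n$. For a single point $p$, the largest admissible number is the {\it Seshadri constant} $\eps(\Omega,p)$.

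\medskip
{\bf Theorem A} {\it Suppose that $(t_1,\dots,t_m)$ is admissible and that $\sum t_i^n=\Omega^n$. Then, for all integers $k_1,\dots,k_m\ge1$,
$$\lambda^K_{k_1+\dots+k_m}(M,\Omega)\ \ge\ \min_i\frac{\lambda^K_{k_i}(\PP^n)}{t_i}.$$
In particular, if $\eps(\Omega,p)^n=\Omega^n$ at some point $p$, then $\bar\lambda_k^K(M,\Omega)\ge\bar\lambda_k^K(\PP^n)$ for every $k$.}

\medskip
The last inequality is sharp, since $\PP^n$ satisfies its hypothesis. By Medvedev's vanishing theorem, the hypothesis cannot be dropped.

We say that $M$ is {\it Campana-simple} if the union of its proper analytic subvarieties of positive dimension has measure zero. Very general tori and K3 surfaces are examples. On such a manifold, every tuple with $\sum t_i^n=\Omega^n$ is admissible at suitable points (see Section 2). Taking $t_i$ proportional to $\lambda^K_{k_i}(\PP^n)$, we obtain:

\medskip
{\bf Corollary 1} {\it If $M$ is Campana-simple, then
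$$I^K_{k_1+\dots+k_m}(M)^n\ \ge\ \sum_i\bar\lambda^K_{k_i}(\PP^n)^n .$$
In particular, $I_k^K(M)\ge\bar\lambda_k^K(\PP^n)$ and $I_k^K(M)\ge 4\pi(n+1)\,(k/n!)^{1/n}$.}

\medskip
Theorem A also applies to every projective manifold. If $M\subset\PP^N$ has degree $d$, a general linear subspace of codimension $n$ meets it transversally in $d$ points. The tuple $(1,\dots,1)$ is admissible at these points, because $\sigma^*H-\sum E_i$ is the pull-back of the hyperplane class under the projection $\tilde M\to\PP^{n-1}$.

\medskip
{\bf Corollary 2} {\it If $M\subset\PP^N$ has degree $d$, then $\lambda^K_{dk}(M,H|_M)\ge\lambda_k^K(\PP^n)$ for every $k$. In particular, $\lambda_d^K(M,H|_M)\ge4\pi(n+1)$.}

\medskip
When the Seshadri constant is not maximal, we still have a lower bound which is independent of the manifold.

\medskip
{\bf Theorem B} {\it For every $s\in(0,1]$ there is a constant $c(n,s)>0$ with the following property. If $\eps(\Omega,p)\ge s\,(\Omega^n)^{1/n}$ at some point $p\in M$, then}
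$$\bar\lambda_1^K(M,\Omega)\ge c(n,s).$$

We say that $M$ is {\it fibred} if it maps holomorphically onto a closed K\"ahler manifold of dimension strictly between $0$ and $n$.

\medskip
{\bf Theorem C} {\it There is a constant $c_n>0$ such that, if $M$ is a K\"ahler surface or a complex torus of dimension $n$, then
\begin{itemize}
\item either $M$ is fibred, and $I_k^K(M)=0$ for all $k\ge1$,
\item or $M$ is not fibred, and $I_k^K(M)\ge c_n$ for all $k\ge1$.
\end{itemize}
A torus is in the second case exactly when it has no nontrivial proper complex subtorus.}

\medskip
On any torus, a nonzero degenerate semipositive $(1,1)$-form with constant coefficients defines a nef class of volume zero. Applying Theorem C to a simple abelian variety answers the question above.

\medskip
{\bf Corollary 3} {\it In every dimension $n\ge2$ there is a projective manifold which carries a nonzero nef class $\alpha$ with $\alpha^n=0$, and whose invariants $I_k^K$ are all positive.}

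\medskip
We do not characterize the vanishing of $I_k^K$ for arbitrary manifolds of dimension $n\ge3$. There, Theorem B shows that vanishing requires classes whose normalized Seshadri constants tend to zero at all points simultaneously.

\section{Preliminary results}

As in the conformal results [FN, CE], we make $M$ spectrally close to a union of model spaces. Since the metric cannot be changed locally, we prescribe only its volume form, concentrated near the points $p_i$, and solve the Calabi--Yau equation. This is the mass concentration method of Demailly [D2]. The main difficulty is to show that the rest of $M$, where the metric is unknown, carries no additional small eigenvalue. We do this with a barrier function and the Alexandrov maximum principle, which B\l ocki [B] used for the Calabi--Yau equation. The idea that control of the volume form can replace curvature bounds in eigenvalue estimates is due to Guo, Phong, Song and Sturm [GPSS]. Their entropy hypothesis fails for concentrating volume forms.

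We write $dd^c=\frac{i}{2\pi}\partial\bar\partial$, so that $\omega_{FS}=dd^c\log(1+|w|^2)$ represents $H$. An eigenfunction with eigenvalue $\lambda$ satisfies $\tr_\omega dd^cf=-\frac{\lambda}{4\pi}f$. Standard facts on plurisubharmonic (psh) functions and Lelong numbers can be found in [D3].

\medskip
The theorem of Demailly and P\u aun [DP] says that the K\"ahler cone is a connected component of the set of real $(1,1)$-classes $\alpha$ such that $\int_V\alpha^{\dim V}>0$ for every irreducible subvariety $V$ of positive dimension. The class $\sigma^*\Omega-\tau\sum t_iE_i$ is K\"ahler for small $\tau>0$. It therefore remains K\"ahler as $\tau$ increases, as long as all these integrals remain positive.

Suppose that no $p_i$ lies on a proper subvariety of positive dimension, and that $\sum t_i^n=\Omega^n$. A proper irreducible subvariety of $\tilde M$ is then contained in some $E_i$ or disjoint from all of them. So the integrals are positive for $0<\tau<1$, and $(t_i)$ is admissible. This observation of Entov and Verbitsky [EV] is the one used for Corollary 1.

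\medskip
Until Lemma 2.2 inclusive, we assume $\Omega^n=1$. We fix a K\"ahler form $\omega_0\in\Omega$ and disjoint coordinate balls $\{|z|<3\}$ centred at the $p_i$. We denote by $B_i(r)$ the ball $\{|z|<r\}$ in the $i$-th chart. Let $\chi:\CC^n\to[0,1]$ be smooth, equal to $1$ on $\{|z|\le1\}$ and supported in $\{|z|<2\}$. We call $(a_i)$ {\it strictly admissible} if $(a_i/\tau)$ is admissible for some $\tau\in(0,1)$.

\begin{lemma}
Let $(a_i)$ be strictly admissible. There are $r_0\in(0,1/3)$ and $c',C',K>0$ with the following property. Let $h_i$ be smooth psh functions on $B_i(3r_0)$ which are sufficiently $C^2$-close to $a_i\log|z|^2$ on $\{r_0\le|z|\le2r_0\}$. Then there is $\psi\in C^\infty(M)$ such that
$$\omega_0+dd^c\psi\ge c'\omega_0,\qquad \psi=h_i-K\ \text{ on }B_i(r_0),\qquad|\psi|\le C'\ \text{ elsewhere}.$$
Consequently, every K\"ahler form $\omega\in\Omega$ satisfies
\begin{equation}\label{mass}
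\sum_i\int_{B_i(r_0)}\omega\wedge(dd^ch_i)^{n-1}\le1 .
\end{equation}
\end{lemma}

\noindent{\it Proof:} For $\theta>1$ close to $1$, the class $\sigma^*\Omega-\theta\sum a_iE_i$ is K\"ahler, being a convex combination of a nef class and a K\"ahler class. A K\"ahler form in it can be written on $M\setminus\{p_i\}$ as $\omega_0+dd^c\psi_0$, where $\psi_0=\theta a_i\log|z|^2+O(1)$ near $p_i$.

On each $B_i(1)$, replace $\psi_0$ by its regularized maximum with $a_i\log|z|^2-K$, where $K$ is so large that nothing changes near the boundary. The new function $\psi_1$ satisfies $\omega_0+dd^c\psi_1>0$ away from the $p_i$, and equals $a_i\log|z|^2-K$ on some ball $B_i(3r_0)$. Put
$$\psi=\psi_1+\sum_i\chi(z/r_0)\,(h_i-a_i\log|z|^2).$$
The form $\omega_0+dd^c\psi$ equals $\omega_0+dd^ch_i$ on $B_i(r_0)$. It is at least $\omega_0/2$ on the annuli, and is a fixed positive form elsewhere. Finally, (\ref{mass}) follows from $\int_M\omega\wedge(\omega_0+dd^c\psi)^{n-1}=1$. \hfill$\Box$

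\medskip
We shall regularize $\log|z|^2$ by the smooth psh functions
$$b_\rho(z)=2\log\big(\rho+\sqrt{\rho^2+|z|^2}\big)=b_1(z/\rho)+\log\rho^2 .$$
They tend to $\log|z|^2$ smoothly away from $0$ as $\rho\to0$. With $q=\sqrt{1+|w|^2}$, the complex Hessian of $b_1(w)$ has the eigenvalue $1/(q(1+q))$ with multiplicity $n-1$, and the eigenvalue $1/(2q^3)$. Hence
\begin{equation}\label{tail}
(dd^cb_1)^n\ge2^{-n}\,q\ \omega_{FS}^n .
\end{equation}

Let $\omega=\omega_0+dd^c\varphi$ be a K\"ahler form, with $\max\varphi=0$. In the $i$-th chart write $\omega_0=dd^cg_i$ with $g_i(0)=0$, and set $U_i=g_i+\varphi$. Let $A_i(r)$ and $S_i(r)$ be the average and the maximum of $U_i$ on $\{|z|=r\}$. Both are nondecreasing convex functions of $\log r$. The Lelong--Jensen formula reads
$$\nu_i(r):=\frac{dA_i}{d\log r^2}=\int_{B_i(r)}\omega\wedge(dd^c\log|z|^2)^{n-1}=r^{2-2n}\int_{B_i(r)}\omega\wedge(dd^c|z|^2)^{n-1}.$$
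Normalized $\omega_0$-psh functions are bounded in $L^1$. So, for fixed $r$, the numbers $A_i(r)$ and $S_i(r)$ are bounded independently of $\omega$. Taking $h_i=a_ib_\rho$ in (\ref{mass}) and applying Fatou's lemma as $\rho\to0$, we get
\begin{equation}\label{slope}
\sum_ia_i^{n-1}\nu_i(r_0)\le1 .
\end{equation}

\begin{lemma}
There is a radius $r_1\in(0,r_0)$, independent of $\omega$, such that the following holds for $0<\rho\le r_1$. With $\hat U_i(w)=U_i(\rho w)-S_i(\rho)$,
$$S_i(\rho)\ge-C\log(1/\rho),\qquad\hat U_i(w)\le C\log^+|w|\quad\text{for }|w|\le r_1/\rho .$$
If moreover $(R+2)\rho\le r_1$, then $\int_{|w|<R}|\hat U_i|\le C_R$. Here $C$ depends only on $n$ and the $a_i$, and $C_R$ depends also on $R$.
\end{lemma}

\noindent{\it Proof:} By (\ref{slope}), for $r<r_0$ we have
$$S_i(r)\ge A_i(r)\ge A_i(r_0)-2a_i^{1-n}\log(r_0/r).$$
This gives the first inequality when $r_1$ is small. By convexity, the slope of $S_i$ with respect to $\log r$ is at most $(S_i(r_0)-S_i(r))/\log(r_0/r)$. This is at most $2a_i^{1-n}+1$ for $r\le r_1$, when $r_1$ is small, which gives the second inequality. Finally, $\hat U_i$ vanishes at a point of the unit sphere. The sub-mean value inequality on the ball of radius $R+1$ about that point, combined with the upper bound, gives the $L^1$ estimate. \hfill$\Box$

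\medskip
The average of a psh function on a sphere is at least its average on the ball. So Lemma 2.2 also gives, for $3\rho\le r_1$,
\begin{equation}\label{SA}
S_i(\rho)-C\le A_i(\rho)\le S_i(\rho).
\end{equation}
We shrink $r_1$ so that $|g_i|\le1$ on $B_i(r_1)$.

\begin{lemma}
Let $\omega$ be a K\"ahler form on a closed ball of radius one centred at $w_0\in\CC^n$. Let $G$ be a smooth function on this ball which is maximal at $w_0$. Suppose that, for some $\gamma\in(0,1]$ and $D>0$,
$$\omega^n\le D\,(dd^c|w|^2)^n,\qquad\tr_\omega dd^cG\ge\gamma\tr_\omega dd^c|w|^2-D .$$
Then the set $\{G\ge G(w_0)-1/2\}$ has Lebesgue measure at least $c(n,\gamma,D)>0$.
\end{lemma}

\noindent{\it Proof:} Put $\tilde G=G-\gamma|w-w_0|^2$. Let $P$ be the set of points where $G\ge G(w_0)-1/2$ and the real Hessian $\nabla^2\tilde G$ is nonpositive. If $l$ is a real linear form of norm less than $\gamma/2$, the function $\tilde G(w)-l(w-w_0)$ attains its maximum at an interior point, and this point belongs to $P$. Thus $\nabla\tilde G(P)$ contains a ball of radius $\gamma/2$, and
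$$\int_P|\det\nabla^2\tilde G|\ge c(n)\,\gamma^{2n}.$$
On $P$, the form $-dd^c\tilde G$ is semipositive and its $\omega$-trace is at most $D$. The arithmetic--geometric mean inequality gives $(-dd^c\tilde G)^n\le(D/n)^n\omega^n$. A semidefinite real Hessian satisfies $|\det\nabla^2\tilde G|\le4^n|\det(\tilde G_{j\bar k})|^2$ (see [B]). So the integrand is bounded on $P$ in terms of $n$ and $D$. \hfill$\Box$

\medskip
The last lemma extends [M, Theorem 1.8] to bases that need not be projective.

\begin{lemma}
If $M$ is fibred, then $I_k^K(M)=0$ for all $k$.
\end{lemma}

\noindent{\it Proof:} Let $F:M\to(Y,\eta)$ be the fibration, and let $\omega$ be a K\"ahler form in $\Omega_\delta=[F^*\eta]+\delta[\omega_0]$, where $\delta>0$. The current $F_*\omega^{n-1}$ is closed and positive, of bidimension $(1,1)$, and its mass is $[F^*\eta]\cdot\Omega_\delta^{n-1}\le\Omega_\delta^n$. By Lelong's monotonicity theorem, its mass on a ball of radius $r$ is at most $Cr^2\Omega_\delta^n$, where $C$ depends only on $(Y,\eta)$.

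The measure $F_*\omega^n$ has no atoms. By the decomposition theorem of Grigor'yan, Netrusov and Yau [GNY], there are $k+1$ annuli $\{r\le d(y,\cdot)<R\}$ in $Y$, each of measure at least $c(Y,\eta)\,\Omega_\delta^n/(k+1)$, whose doubles $\{r/2\le d(y,\cdot)<2R\}$ are disjoint.

For each annulus take a cut-off function $u$ equal to $1$ on it and vanishing outside its double, with $|du|\le2/r$ on the inner shell and $|du|\le1/R$ on the outer shell. Since $F$ is holomorphic,
$$\int_M|d(u\circ F)|_\omega^2\,\omega^n\le C\int_Y|du|^2\,\eta\wedge F_*\omega^{n-1}\le C\,\Omega_\delta^n .$$
Hence $\lambda_k(\omega)\le C(k+1)$, with $C$ independent of $\delta$ and $\omega$. On the other hand $\Omega_\delta^n\to0$ as $\delta\to0$. \hfill$\Box$

\section{Proof of the theorems}

\paragraph{Construction:} By scaling, we may assume $\Omega^n=1$. We treat two situations together.
\begin{itemize}
\item[(I)] The tuple $(t_i)$ is admissible, $\sum t_i^n=1$, and $\eta_i$ is any K\"ahler form on $\PP^n$ in the class $t_iH$. We set $a_i=\tau_0t_i$, with $\tau_0<1$ so close to $1$ that $\max(t_i-a_i)<\frac14\min a_i$.
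\item[(II)] We have $m=1$ and $\eps(\Omega,p_1)\ge s$. We set $\eta_1=\omega_{FS}$ and $a_1=s/2$.
\end{itemize}
In both cases $(a_i)$ is strictly admissible and $\sum\int_{\PP^n}\eta_i^n=1$. Let $r_0$ and $r_1$ be the corresponding radii from Section 2.

For small $\rho>0$, transplant $\eta_i|_{\CC^n}$ to the $i$-th chart by means of $w=z/\rho$. Let $\chi_i$ be the function $\chi(z)$ in this chart. Consider the smooth positive volume form
$$\mu_\rho=c_\rho\Big(\sum_i\chi_i\,\eta_i^n+\big(1-\sum_i\chi_i\big)\rho^2\omega_0^n\Big),$$
where $c_\rho$ makes the total mass equal to $1$. Then $c_\rho\to1$ as $\rho\to0$. By Yau's theorem [Y], there is a K\"ahler form
$$\omega=\omega_\rho=\omega_0+dd^c\varphi,\qquad\max\varphi=0,\qquad\omega^n=\mu_\rho .$$
Define a weight $q$ on $M$ by $q=\sqrt{1+|w|^2}$ on the balls $B_i(r_1)$ and $q=1/\rho$ elsewhere.

From now on, all assertions are made for $\rho$ small enough, and no constant depends on $\rho$. {\it The constants $c$, $C$, $C_R$ depend only on $n$, the $a_i$, the $\eta_i$ and the parameters indicated.} The constants $c'$, $C'$, and the required smallness of $\rho$, may also depend on $M$, $\omega_0$ and the charts.

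On $B_i(r_1)$, the form $\mu_\rho$ is comparable to $q^{-2n-2}$ times Lebesgue measure in $w$. Outside these balls, $\mu_\rho\le C'\rho^2\omega_0^n$. Hence, for each $R\ge2$,
\begin{equation}\label{ui}
\int_{\{q\ge R\}}(1+\log q)^2\,\mu_\rho\le C/R .
\end{equation}
By (\ref{slope}), the Euclidean trace of $\omega$ in the coordinates $w$ has integral at most $C_R$ on $\{|w|<R\}$. The Cauchy--Schwarz inequality then bounds the Euclidean gradient of any smooth function $f$:
\begin{equation}\label{bv}
\int_{|w|<R}|\nabla f|\le C_R\Big(\int_M|df|^2_\omega\,\mu_\rho\Big)^{1/2}.
\end{equation}

\begin{lemma}
In situation (I), as $\rho\to0$, the form $\omega_\rho$ converges to $\eta_i$ in $L^1_{loc}(\CC^n)$ in the coordinates $w$ of the $i$-th chart. Moreover, $S_i(\rho)/\log\rho^2\to t_i$.
\end{lemma}

\noindent{\it Proof:} Write $\eta_i=dd^cu_i$ on $\CC^n$, with $u_i=t_i\log(1+|w|^2)+O(1)$. Fix $\tau\in(0,1)$ and $R>0$. Let $H_i$ be the regularized maximum of $\tau^2u_i+K_1$ and $\tau t_ib_1$. For $K_1$ large, $H_i$ equals the first function on $\{|w|\le R\}$. It equals the second one near infinity.

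Apply Lemma 2.1 to the tuple $(\tau t_i)$ and the functions $h_i(z)=H_i(z/\rho)+\tau t_i\log\rho^2$. Letting $\rho\to0$ and then $\tau\to1$ in (\ref{mass}), we find that for every $R$,
$$\limsup_{\rho\to0}\ \sum_i\int_{|w|<R}\tfrac1n(\tr_{\eta_i}\omega)\,\eta_i^n\le1 .$$
On these balls $\omega^n=c_\rho\eta_i^n$, so $\frac1n\tr_{\eta_i}\omega-c_\rho^{1/n}\ge0$. Since $\sum_i\int_{|w|<R}\eta_i^n\to1$ as $R\to\infty$, this nonnegative function tends to $0$ in $L^1_{loc}$.

The eigenvalues of $\omega$ with respect to $\eta_i$ thus have product tending to $1$ and arithmetic mean tending to $1$ in $L^1_{loc}$. By the equality case of the arithmetic--geometric mean inequality, they all tend to $1$ locally in measure. They are dominated by the trace, so the convergence holds in $L^1_{loc}$.

It follows that $\nu_i(R\rho)$ tends to the slope, with respect to $\log R^2$, of the spherical average of $u_i$. By convexity this slope tends to $t_i$ as $R\to\infty$. Given a small $\delta>0$, we may therefore choose $R$ so that $\nu_i(r)\ge t_i-\delta$ for all $i$ and all $r\ge R\rho$.

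Now use (\ref{slope}) for the tuple $((1-\delta)t_i)$, with its own radius $r_0(\delta)$. Since $\sum t_i^n=1$, the lower bounds just obtained force $\nu_i(r)\le t_i+C\delta$ for $r\le r_0(\delta)$. Integrating from $\rho$ to $r_0(\delta)$ gives
$$\limsup_{\rho\to0}\Big|\frac{A_i(\rho)}{\log\rho^2}-t_i\Big|\le C\delta .$$
We conclude by (\ref{SA}). \hfill$\Box$

\medskip
The next lemma is the main estimate.

\begin{lemma}
In both situations, let $f$ be an eigenfunction of $\omega_\rho$ with eigenvalue $\lambda\le\Lambda$ and $\int f^2\mu_\rho=1$. Then
$$|f|\le C_\Lambda\,(1+\log q)\quad\text{on }M.$$
\end{lemma}

\noindent{\it Proof: Step 1. The barrier.} For scales $\rho_i\in[\rho,\sqrt\rho]$, apply Lemma 2.1 to
$$h_i=\frac{a_i}{2}\,(b_\rho+b_{\rho_i}).$$
We obtain a function $\psi$ and a K\"ahler form $\omega'=\omega_0+dd^c\psi$. We choose the $\rho_i$ so that the numbers
$$L_i=S_i(\rho)-\psi(p_i)=S_i(\rho)-\frac{a_i}2\big(\log4\rho^2+\log4\rho_i^2\big)+K$$
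have a common value $L$.

In situation (II), take $\rho_1=\rho$. In situation (I), Lemma 3.1 shows that the range of $L_i/\log\rho^{-2}$, as $\rho_i$ varies, is an interval which converges to
$$[\,a_i-t_i-a_i/4,\ a_i-t_i\,].$$
Every number strictly between $-\frac14\min a_i$ and $-\max(t_i-a_i)$ is interior to all these limiting intervals. So the choice is possible.

On $B_i(r_1)$ we have $\omega'\ge\frac{a_i}2dd^cb_1(w)$, and hence $\omega'^n\ge c\,q\,\omega^n$ by (\ref{tail}). Outside these balls, $\omega'^n\ge c'\rho^{-2}\omega^n\ge q\,\omega^n$. Therefore
\begin{equation}\label{tr}
\tr_\omega\omega'\ge c\,q^{1/n}\quad\text{on }M.
\end{equation}

\noindent{\it Step 2. A maximum principle.} Suppose that $G\in C^\infty(M)$ satisfies
\begin{equation}\label{G}
\tr_\omega dd^cG\ge\tr_\omega\omega'-D\,(1+\log q).
\end{equation}
At a maximum point of $G$ the left side is nonpositive, so (\ref{tr}) gives $q\le C_D$ there. This point therefore lies in one of the charts, in a bounded region of the variable $w$. On the unit $w$-ball around it, $\omega'\ge c_D\,dd^c|w|^2$, and the density of $\omega^n$ is bounded above and below. Lemma 2.3 now gives the following.

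\smallskip
$(*)$ {\it In one of the charts, $G\ge\max G-1/2$ on a subset of $\{|w|\le C_D\}$ whose Lebesgue measure and $\mu_\rho$-measure are at least $c_D$.}

\smallskip
\noindent{\it Step 3. The potential.} Put
$$v=\varphi-\psi-\min_M(\varphi-\psi)\ge0,\qquad v_0=L-\min_M(\varphi-\psi).$$
On each ball $B_i(r_1)$ we have, because $L_i=L$,
$$v-v_0=\hat U_i-g_i-(\psi-\psi(p_i)).$$
Here $0\le\psi-\psi(p_i)\le2a_i\log q$, since $\rho_i\ge\rho$. Lemma 2.2 thus gives, in every chart,
\begin{equation}\label{v}
v-v_0\le C(1+\log q),\qquad\int_{|w|<R}|v-v_0|\le C_R .
\end{equation}
The first inequality also holds outside the balls. Indeed, there $\varphi\le0$ and $|\psi|\le C'$, while $L\ge S_i(\rho)\ge-C\log(1/\rho)$. So $v-v_0\le C'+C\log(1/\rho)$, and $C'\le\log(1/\rho)$ for small $\rho$.

Since $\tr_\omega dd^c(-v)=\tr_\omega\omega'-n$, we may apply $(*)$ to $G=-v$. It gives $v\le1/2$ on a set of measure at least $c$ in a bounded region of one chart. The integral bound in (\ref{v}) then forces $v_0\le C$. Hence
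\begin{equation}\label{vb}
0\le v\le C(1+\log q)\quad\text{on }M.
\end{equation}

\noindent{\it Step 4. The eigenfunction.} Let $\kappa=\max|f|/(1+v)$. After changing the sign of $f$ if necessary, the function $G=f/\kappa-v$ has maximum $1$. Moreover,
$$\tr_\omega dd^cG=\tr_\omega\omega'-n-\frac{\lambda f}{4\pi\kappa}\ge\tr_\omega\omega'-n-\frac{\Lambda}{4\pi}(1+v).$$
By (\ref{vb}), this is an inequality of the form (\ref{G}). By $(*)$, we have $G\ge1/2$, and hence $f\ge\kappa/2$, on a set of $\mu_\rho$-measure at least $c_\Lambda$. Since $\int f^2\mu_\rho=1$, it follows that $\kappa\le C_\Lambda$. The lemma follows from (\ref{vb}). \hfill$\Box$

\paragraph{Proof of Theorem A:} We are in situation (I). Let $(N,\eta)$ be the disjoint union of the manifolds $(\PP^n,\eta_i)$, with its eigenvalues numbered from $0$. Let $N^\circ\subset N$ be the union of the affine charts $\CC^n$. We claim that
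\begin{equation}\label{lim}
\liminf_{\rho\to0}\lambda_k(\omega_\rho)\ge\lambda_k(N,\eta)\quad\text{for every }k.
\end{equation}

We may assume that $\lambda_k(\omega_\rho)$ tends to a finite limit $\lambda$ along a sequence $\rho\to0$. Take eigenfunctions $f_{0,\rho},\dots,f_{k,\rho}$ for the first $k+1$ eigenvalues, orthonormal in $L^2(\mu_\rho)$, and read them in the coordinates $w$. By Lemma 3.2 and (\ref{bv}), they are bounded in $L^\infty$ and in $W^{1,1}$ on compact subsets of $N^\circ$. Along a subsequence, they therefore converge in $L^2_{loc}(N^\circ)$ to functions $f_0,\dots,f_k$. By Lemma 3.2 and (\ref{ui}), no $L^2$ mass is lost in the limit. So the $f_j$ are orthonormal in $L^2(N,\eta^n)$.

Let $f=\sum x_jf_j$ and $f_\rho=\sum x_jf_{j,\rho}$, where $\sum x_j^2=1$. For every smooth vector field $X$ with compact support in $N^\circ$,
$$c_\rho\int\big(2\,df_\rho(X)-|X|^2_{\omega_\rho}\big)\,\eta^n\le\int_M|df_\rho|^2_{\omega_\rho}\,\mu_\rho\le\lambda_k(\omega_\rho).$$
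Integrate the first term by parts, and use Lemma 3.1 for the second. In the limit,
$$\int\big(-2f\operatorname{div}_\eta X-|X|_\eta^2\big)\,\eta^n\le\lambda .$$
As $X$ is arbitrary, $f\in W^{1,2}(N^\circ,\eta)$ and $\int|df|^2_\eta\,\eta^n\le\lambda$. The hyperplanes at infinity have real codimension two, so they are removable and $f\in W^{1,2}(N)$. The min-max principle gives $\lambda_k(N,\eta)\le\lambda$, which proves (\ref{lim}).

Now let $k=\sum k_i$. At most $k$ eigenvalues of $N$ are smaller than $\min_i\lambda_{k_i}(\eta_i)$. Hence
$$\lambda_k^K(M,\Omega)\ge\lambda_k(N,\eta)\ge\min_i\lambda_{k_i}(\eta_i).$$
It remains to take the supremum over the forms $\eta_i\in t_iH$. \hfill$\Box$

\paragraph{Proof of Theorem B:} We are in situation (II), where the constants $c$ and $C$ depend only on $n$ and $s$. We show that $\lambda=\lambda_1(\omega_\rho)\ge c$ for small $\rho$. We may assume $\lambda\le1$.

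Let $f$ be a corresponding eigenfunction, with $\int f^2\mu_\rho=1$. Let $\bar f$ be its Lebesgue average on the Euclidean ball $\{q<R\}$. Lemma 3.2 gives $|\bar f|\le C(1+\log R)$, and so $|f-\bar f|\le C(1+\log q)$ on $\{q\ge R\}$. By (\ref{ui}), we can fix $R=R(n,s)$ so that
$$\int_{\{q\ge R\}}(f-\bar f)^2\mu_\rho\le\frac12 .$$
Since $\int f\mu_\rho=0$, we have $\int_M(f-\bar f)^2\mu_\rho\ge1$. Using in turn Lemma 3.2, the $L^1$ Poincar\'e inequality on the ball, and (\ref{bv}), we get
$$\frac12\le\int_{\{q<R\}}(f-\bar f)^2\mu_\rho\le C\int_{\{q<R\}}|f-\bar f|\le C\int_{\{q<R\}}|\nabla f|\le C\sqrt\lambda .$$
\hfill$\Box$

\paragraph{Proof of Theorem C:} Lemma 2.4 treats fibred manifolds. A torus with a nontrivial proper subtorus is fibred over the quotient. By Theorem B, it remains to prove the following two statements for a K\"ahler class with $\Omega^n=1$.
\begin{itemize}
\item[(a)] If $M$ is a surface which is not fibred, then $\eps(\Omega,p)\ge1/\sqrt2$ at some point $p$.
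\item[(b)] If $M$ is a torus with no nontrivial proper subtorus, then $\eps(\Omega,0)\ge1/n$.
\end{itemize}
For ample line bundles, statements of this kind are due to Hwang and Keum [HK], Nakamaye [N], and Ambro and Ito [AI]. We need them for all K\"ahler classes.

\medskip
(a) We use the classification by algebraic dimension [BHPV]. A surface of algebraic dimension $1$ is elliptic, hence fibred. A surface of algebraic dimension $0$ contains only finitely many irreducible curves. It is then Campana-simple, and $\eps(\Omega,p)=1$ at a general point.

In the remaining case $M$ is projective. Let $p$ be very general, and let $\Gamma$ be an irreducible curve with multiplicity $e\ge1$ at $p$. By the argument of Ein and Lazarsfeld [EL], $\Gamma$ moves in a nontrivial algebraic family of irreducible curves, and $\Gamma^2\ge e(e-1)$.

If $\Gamma^2=0$, distinct members of this family are disjoint. On a projective manifold, three pairwise disjoint connected effective divisors with proportional cohomology classes lie in fibres of a holomorphic map onto a curve [T]. This is excluded, so $\Gamma^2\ge\max\{1,e(e-1)\}\ge e^2/2$.

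The Hodge index theorem now gives $\Omega\cdot\Gamma\ge e/\sqrt2$. Thus, for $0<t<1/\sqrt2$, the class $\sigma^*\Omega-tE$ has positive square and is positive on every curve. It is K\"ahler by [DP], which proves (a).

\medskip
(b) Write $\eps=\eps(\Omega,0)$ and assume $\eps<1$. Denote Lelong numbers by $\nu(T,x)$. The class $\alpha=\sigma^*\Omega-\eps E$ is nef with $\alpha^n>0$, but it is not K\"ahler. By [DP], there is a proper irreducible subvariety $\tilde V$ of positive dimension with $\int_{\tilde V}\alpha^{\dim\tilde V}=0$. It can be neither contained in $E$ nor disjoint from $E$. So $V=\sigma(\tilde V)$ is irreducible, has positive dimension, and contains $0$.

Let $T\in\Omega$ be a closed positive current. We first show that
\begin{equation}\label{pos}
\nu(T,0)>\eps\quad\Longrightarrow\quad\nu(T,x)>0\ \text{ for all }x\in V.
\end{equation}
The current $\sigma^*T-\nu(T,0)[E]$ is positive. A convex combination of it with a K\"ahler form in $\sigma^*\Omega-\frac\eps2E$ is a K\"ahler current in $\alpha$. The non-K\"ahler locus of a nef class of positive volume equals its null locus [CT]. Hence every K\"ahler current in $\alpha$ has a positive Lelong number at each point of $\tilde V$. This gives (\ref{pos}).

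The tangent bundle of $M$ is flat. Demailly's regularization theorem [D1] therefore provides, for all $\beta,\delta>0$, a closed current $T'\in\Omega$ with $T'\ge-\delta\omega_0$ and $\nu(T',\cdot)=(\nu(T,\cdot)-\beta)_+$. Take $\beta<\nu(T,0)-\eps$ and $\delta$ small, and apply (\ref{pos}) to $(T'+\delta\omega_0)/(1+\delta)$. We find $\nu(T,x)\ge\nu(T,0)-\eps$ for $x\in V$. This inequality is trivial when its right side is nonpositive. Since translations preserve $\Omega$,
$$\nu(T,y+x)\ge\nu(T,y)-\eps\qquad\text{for all }y\in M,\ x\in V.$$

The sums $V_j=V+\dots+V$ with $j$ terms form an increasing sequence of irreducible subvarieties. If $V_{j+1}=V_j$, then $V_j$ is a closed subsemigroup of a compact group. It is therefore a subtorus, and equals $M$. So the dimension increases until $M$ is reached, and $V_n=M$. Consequently $\nu(T,\cdot)\ge\nu(T,0)-n\eps$ everywhere. Lelong numbers vanish almost everywhere, so
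$$\nu(T,0)\le n\eps .$$

It remains to find $T\in\Omega$ with $\nu(T,0)\ge1$, which we do as in [D2]. Take the forms $\omega_\rho$ of situation (II), with $p_1=0$ and $s=\eps$. Stokes' formula and the arithmetic--geometric mean inequality give
$$\Big(\frac{R^2}{1+R^2}\Big)^{n-1}\nu_1(R\rho)=\int_{|w|<R}\omega_\rho\wedge\omega_{FS}^{n-1}\ge c_\rho^{1/n}\int_{|w|<R}\omega_{FS}^n .$$
Since $\nu_1$ is nondecreasing and $R$ is arbitrary, $\liminf_{\rho\to0}\nu_1(r)\ge1$ for each fixed $r$. Any weak limit $T$ of the forms $\omega_\rho$ thus has $\nu(T,0)\ge1$. Hence $\eps\ge1/n$. \hfill$\Box$

\end{document}
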